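\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage{microtype}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]}{\end{proof}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Mon}{\mathfrak{C}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\fs}{\mathrel{\downarrow_M}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\abar}{\bar{a}}
\newcommand{\bbar}{\bar{b}}
\newcommand{\dbar}{\bar{d}}
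\newcommand{\mbar}{\bar{m}}
\newcommand{\ubar}{\bar{u}}
\newcommand{\xbar}{\bar{x}}
\newcommand{\ybar}{\bar{y}}

\title{A short proof of the characterizations of monadic NIP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Braunfeld and Laskowski that characterizes monadic NIP by coding, finite satisfiability, decompositions of models, and indiscernible sequences. The six conditions are linked in a single cycle, which passes through a property of pairs of mutually indiscernible sequences. The proof needs no full sets, order-congruences, pre-coding configurations, or Baire category.
\end{abstract}

\maketitle

\section{Introduction}

One unary predicate can carry a great deal of information. An infinite grid, equipped with the relations `same row' and `same column', has an $\omega$-stable theory, yet any countable bipartite graph can be interpreted in it once a suitable set of points is named. A linear order, on the other hand, remains NIP however its points are colored. Theories of the second kind are called \emph{monadically NIP}.

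Baldwin and Shelah \cite{BS} isolated the feature of the grid responsible for this, namely that its elements code pairs. Shelah \cite{Hanf} showed that, in the absence of such coding, finitely satisfiable types obey a dichotomy that allows models to be decomposed along linear orders, and Blumensath \cite{Blum1} analyzed indiscernible sequences in the same setting. Braunfeld and Laskowski then proved that each of these phenomena characterizes monadic NIP. We state their result \cite[Theorem~1.1]{BL} in its corrected form. The terms are explained in Definitions~\ref{def:coding}, \ref{def:dich}, \ref{def:ind}, and~\ref{def:decomp}.

\begin{theorem}[Braunfeld--Laskowski]\label{thm:main}
Let $T$ be a complete theory with infinite models. Then these conditions are equivalent.
\begin{enumerate}
\item Every monadic expansion of $T$ is NIP.
\item There is no monadic expansion of $T$ that admits coding.
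\item There is no coding on tuples in $T$.
\item The f.s.\ dichotomy holds in $T$.
\item Whenever $M,N\preceq M^*\models T$, each partial $M$-f.s.\ decomposition of $N$ can be extended to an (irreducible) $M$-f.s.\ decomposition of $N$.
\item Both dp-minimality and endless indiscernible triviality hold in $T$.
\end{enumerate}
\end{theorem}

The proof in \cite{BL} is centered on (4). Following Shelah, it develops a theory of $M$-f.s.\ sequences over full sets, including base extension, stationarity, and order-congruences, and uses this to reach (4) from (3) and to deduce (1) and dp-minimality. Chernikov's recent extension of the dichotomy to other independence relations \cite[Theorem~3.3]{Ch} uses the same machinery. Endless indiscernible triviality requires a further long argument \cite[Appendix~A.1]{BL}, which builds two different pre-coding configurations, one of them by Baire category. The later papers \cite{BL2,Ch,La} take that result as given.

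We instead prove
\[
(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(*)\Rightarrow(6)\Rightarrow(4)\Rightarrow(5)\Rightarrow(1),
\]
where $(*)$ is the following two-sequence variant of the dp$^+$-minimality of \cite{BL2}.
\begin{itemize}
\item[$(*)$] If $\II$ and $\JJ$ are infinite sequences, mutually indiscernible over a set $A$, and $c$ is a single element, then $\II$ is indiscernible over $A\JJ c$ or $\JJ$ is indiscernible over $A\II c$.
\end{itemize}
Most of the saving comes from three arguments. A Skolem function turns a failure of $(*)$ directly into coding (Lemma~\ref{lem:star}). Endless indiscernible triviality follows by applying $(*)$ three times (Proposition~\ref{prop:eit}). Finally, the f.s.\ dichotomy reduces to a computation with two terms from each of two Morley sequences (Proposition~\ref{prop:dich}). The other steps are pared-down versions of known arguments, whose sources are given as they arise. Apart from basic facts about indiscernibles and coheirs, the only result we quote is Shelah's theorem that the independence property is witnessed by a formula in one object variable.

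Section~2 contains material valid in any theory. Section~3 runs from (3) to (5), and Section~4 closes the cycle with the implications that involve unary predicates.

\subsection{Notation}
We work in a monster model $\Mon$ of the complete $L$-theory $T$. Sets and models are small. Barred letters denote finite tuples, and $a,b,c$ denote single elements. We write $\abar\equiv_A\bbar$ for $\tp(\abar/A)=\tp(\bbar/A)$. Indiscernible sequences are infinite, and their terms are finite tuples. The latter is no restriction, as a failure of indiscernibility involves only finitely many coordinates. A \emph{monadic expansion} of $T$ is the complete theory of a model of $T$ expanded by unary predicates. To add symbols to the language, we interpret them in a model containing the data at hand and pass to a monster model of the expansion, whose reduct we again call $\Mon$.

\section{Finite satisfiability and indiscernibles}

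Nothing is assumed about $T$ in this section. The two Facts are standard; see \cite[Chapters~2 and~4]{Guide}.

\subsection{Preliminary facts about finite satisfiability}

For a model $M$, write $B\fs A$ if $\tp(B/MA)$ is finitely satisfiable in $M$, that is, if each of its formulas has a solution in $M$.

\begin{fact}\label{fact:fs}
Let $M$ be a model.
\begin{enumerate}
\item $B\fs A$ if and only if $B_0\fs A_0$ for all finite $B_0\subseteq B$ and $A_0\subseteq A$. The relation holds when either side is empty, and is unaffected by adding elements of $M$ to either side.
\item (Transitivity) If $B\fs A$ and $C\fs AB$, then $BC\fs A$.
\item (Non-splitting) If $B\fs A$ and $\abar\equiv_M\abar'$ are tuples from $A$, then $\abar\equiv_{MB}\abar'$.
\item If $\bbar\fs A$, then $\tp(\bbar/MA)$ extends to a global type $q$ finitely satisfiable in $M$. Such a $q$ is $M$-invariant. Over any $C\supseteq M$ it has a \emph{Morley sequence} $\seq{\bbar_j:j\in\Z}$, meaning that $\bbar_j$ realizes $q|C\bbar_{<j}$ for all $j$, and this sequence is indiscernible over $C$.
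\end{enumerate}
\end{fact}

\subsection{Indiscernibles and coding}

Sequences $\II$ and $\JJ$ are \emph{mutually indiscernible over $A$} if $\II$ is indiscernible over $A\JJ$ and $\JJ$ is indiscernible over $A\II$. Two disjoint infinite convex parts of an $A$-indiscernible sequence are an example. Ramsey's theorem and compactness give the following.

\begin{fact}[Extraction]\label{fact:extract}
Given infinite sequences $\II,\JJ$ and a set $A$, there are $\II',\JJ'$, indexed by any prescribed infinite linear orders and mutually indiscernible over $A$, with the following property. If a formula over $A$ holds of every pair consisting of an increasing $m$-tuple from $\II$ and an increasing $n$-tuple from $\JJ$, then it holds of every such pair from $\II'$ and $\JJ'$. The same is true for a single sequence.
\end{fact}

The next lemma is a case of the `widening' of \cite{Blum1,BL2} that is available in every theory.

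\begin{lemma}\label{lem:widen}
Suppose $\seq{\abar_i:i\in\Z}$ is indiscernible over $c$, and $\seq{\abar_i:i<0}$ and $\seq{\abar_i:i>0}$ are mutually indiscernible over $\abar_0bc$. Then there are elements $b_i$, with $b_0=b$, such that $\seq{\abar_ib_i:i\in\Z}$ is indiscernible over $c$.
\end{lemma}

\begin{proof}
Take $\sigma\in\Aut(\Mon/c)$ with $\sigma(\abar_i)=\abar_{i+1}$ for all $i$. For any $i_{-n}<\dots<i_n$, applying $\sigma^{-i_0}$ and then mutual indiscernibility gives
\[
\abar_{i_{-n}}\dots\abar_{i_n}\,\sigma^{i_0}(b)\equiv_c\abar_{-n}\dots\abar_n\,b.
\]
So if the $c$-indiscernible sequence $\seq{\abar'_ib'_i:i\in\Z}$ is extracted from $\seq{\abar_i\sigma^i(b):i\in\Z}$, then $\seq{\abar'_i:i\in\Z}b'_0\equiv_c\seq{\abar_i:i\in\Z}b$. An automorphism over $c$ carries it to the required sequence.
\end{proof}

\begin{definition}[Coding]\label{def:coding}
A formula $\phi(\xbar,\ybar,z)$, possibly with parameters, \emph{codes} if there are infinite sequences $\seq{\abar_i:i\in I}$, $\seq{\bbar_j:j\in J}$ and elements $c_{k,\ell}$, for $(k,\ell)\in I\times J$, such that
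\begin{equation}\label{eq:code}
\models\phi(\abar_i,\bbar_j,c_{k,\ell})\iff(i,j)=(k,\ell).
\end{equation}
A theory \emph{admits coding on tuples} if some formula codes, and \emph{admits coding} if some formula with $\lg(\xbar)=\lg(\ybar)=1$ codes.
\end{definition}

Note that \eqref{eq:code} forces the $\abar_i$ to be pairwise distinct, and likewise the $\bbar_j$ and the $c_{k,\ell}$. In \cite{BL} the two sequences must also be densely ordered and mutually indiscernible over the parameters. The next lemma shows that this makes no difference.

\begin{lemma}\label{lem:hom}
If a formula $\phi$ over $\dbar$ codes, then witnesses can be chosen with $I=J=\Q$ so that, for all $\sigma,\tau\in\Aut(\Q,<)$, the map
\[
\abar_i\mapsto\abar_{\sigma(i)},\qquad\bbar_j\mapsto\bbar_{\tau(j)},\qquad c_{k,\ell}\mapsto c_{\sigma(k),\tau(\ell)}
\]
is elementary over $\dbar$.
\end{lemma}

\begin{proof}
Add a function symbol $g$ with $g(\abar_k,\bbar_\ell)=c_{k,\ell}$. In the larger language, extract $\Q$-indexed sequences that are mutually indiscernible over $\dbar$, and use $g$ to define the new $c_{k,\ell}$. Extraction preserves \eqref{eq:code}.
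\end{proof}

\section{From indiscernibles to the f.s.\ dichotomy}

Our aim in this section is to reach the following property from \cite{Hanf} by way of indiscernibles, and then to decompose models with it.

\begin{definition}[f.s.\ dichotomy]\label{def:dich}
The \emph{f.s.\ dichotomy} holds in $T$ if, for every model $M$ and all $\abar,\bbar,c$,
\[
\bbar\fs\abar\quad\Longrightarrow\quad\bbar c\fs\abar\ \text{ or }\ \bbar\fs\abar c.
\]
\end{definition}

By Fact~\ref{fact:fs}(1), the implication then holds for arbitrary sets in place of $\abar$ and $\bbar$.

\subsection{Indiscernibility over one more element}

\begin{definition}\label{def:ind}
\leavevmode
\begin{itemize}
\item $T$ is \emph{dp-minimal} if, whenever $\II,\JJ$ are mutually indiscernible over $A$ and $c$ is an element, one of $\II,\JJ$ is indiscernible over $Ac$.
\item $T$ has \emph{endless indiscernible triviality} if an indiscernible sequence with no first or last term is indiscernible over a set $B$ as soon as it is indiscernible over each element of $B$.
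\end{itemize}
\end{definition}

This is the usual definition of dp-minimality. For the reader's convenience, Remark~\ref{rem:dp} checks the known equivalence with the formulation in \cite{BL}.

Let $\xbar$ list variables for $n$ terms of a sequence. By a \emph{test on $\xbar$} we mean a formula $\theta(\xbar')\wedge\neg\theta(\xbar'')$, where $\xbar'$ and $\xbar''$ each list the variables for some $m$ of these terms in increasing order, and $\theta$ may have parameters and further variables not in $\xbar$. Thus a sequence fails to be indiscernible over $B$ exactly when some increasing tuple from it satisfies a test with parameters in $B$.

\begin{lemma}\label{lem:star}
If $T$ does not admit coding on tuples, then $T$ satisfies $(*)$.
\end{lemma}

\begin{proof}
Let $\II,\JJ,A,c$ be a counterexample to $(*)$. Take increasing tuples $\abar$ from $\II$ and $\bbar$ from $\JJ$ long enough to witness both failures of indiscernibility. Then $(\abar,\bbar,c)$ satisfies a formula
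\[
\phi(\xbar,\ybar,z):=\alpha(\xbar,\ybar,z)\wedge\beta(\xbar,\ybar,z)
\]
over $A$, where $\alpha$ is a test on $\xbar$ and $\beta$ is a test on $\ybar$. By mutual indiscernibility, $\exists z\,\phi$ holds of all pairs of increasing tuples of these lengths. Add a Skolem function $g(\xbar,\ybar)$ for this formula. By extraction, we may assume that $\II$ and $\JJ$ are indexed by $\omega$ and are mutually indiscernible over $A$ in the larger language.

Cut $\II$ into consecutive blocks $\abar_0,\abar_1,\dots$ of the same length as $\abar$, and cut $\JJ$ likewise into $\bbar_0,\bbar_1,\dots$. Put $c_{k,\ell}=g(\abar_k,\bbar_\ell)$, so that $\phi(\abar_k,\bbar_\ell,c_{k,\ell})$ holds. If $i\neq k$, then the two subtuples of $\abar_i$ compared by $\alpha$ lie on the same side of $\abar_k$. They therefore have the same type over $A\JJ\abar_k$ in the larger language, and so $\alpha(\abar_i,\bbar_j,c_{k,\ell})$ fails. In the same way, $\beta(\abar_i,\bbar_j,c_{k,\ell})$ fails if $j\neq\ell$. Hence $\phi$ codes.
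\end{proof}

In the next proof, a failure of triviality gives a pair $(b,c)$ that marks position $0$ of a sequence. We move $b$ one step to the left and $c$ one step to the right, and find that the new pair marks both $-1$ and $1$. Translates of $b$ and $c$ also appear in \cite[Appendix~A.1]{BL}, where they are used to build pre-coding configurations. For the preliminary reduction to one position, compare the link with strong $2$-distality in \cite[Section~4]{CW}.

\begin{proposition}\label{prop:eit}
If $T$ satisfies $(*)$, then $T$ is dp-minimal and has endless indiscernible triviality.
\end{proposition}

\begin{proof}
Dp-minimality is immediate. For triviality, we may assume $B$ is finite. By induction on $|B|$, it is enough to show that an endless sequence that is indiscernible over $Ab$ and over $Ac$ is indiscernible over $Abc$. Suppose not, and name $A$ by constants.

Some increasing $n$-tuple $\abar_0$ from the sequence satisfies a test $\delta(\xbar,b,c)$. By endlessness, infinitely many terms precede $\abar_0$ and infinitely many follow it. From these two parts, extract sequences of order types $\omega^*$ and $\omega$ that are mutually indiscernible over $\abar_0bc$. Group their terms into consecutive blocks of $n$, and place $\abar_0$ between them. The resulting sequence $\II=\seq{\abar_k:k\in\Z}$ is still indiscernible over $b$ and over $c$. Its halves $\II^-=\seq{\abar_k:k<0}$ and $\II^+=\seq{\abar_k:k>0}$ are mutually indiscernible over $\abar_0bc$, and since $\delta$ is a test, $\delta(\abar_k,b,c)$ holds only for $k=0$.

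Apply Lemma~\ref{lem:widen} twice, to obtain $\seq{\abar_ib_i:i\in\Z}$ indiscernible over $c$ and $\seq{\abar_ic_i:i\in\Z}$ indiscernible over $b$, with $b_0=b$ and $c_0=c$. Shifting indices shows that $\II$ is indiscernible over $b_{-1}$, and that
\begin{align}
\models\delta(\abar_k,b_0,c_1)&\iff k=1,\label{eq:right}\\
\models\delta(\abar_k,b_{-1},c_0)&\iff k=-1.\label{eq:left}
\end{align}

The sequences $\seq{b_i:i\le0}$ and $\II^+$ are mutually indiscernible, and by \eqref{eq:right}, $\II^+$ is not indiscernible over $b_0c_1$. So by $(*)$, $\seq{b_i:i\le0}$ is indiscernible over $\II^+c_1$. Hence for $k>0$ we may replace $b_0$ by $b_{-1}$ in \eqref{eq:right}.

Similarly, $\seq{c_i:i\ge0}$ and $\II^-$ are mutually indiscernible, and by \eqref{eq:left}, $\II^-$ is not indiscernible over $c_0b_{-1}$. So by $(*)$, $\seq{c_i:i\ge0}$ is indiscernible over $\II^-b_{-1}$. Hence for $k<0$ we may replace $c_0$ by $c_1$ in \eqref{eq:left}.

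Thus, for $k\neq0$, $\delta(\abar_k,b_{-1},c_1)$ holds exactly when $k=\pm1$. Now $\II^-$ and $\II^+$ are mutually indiscernible over $b_{-1}$, while neither is indiscernible over $b_{-1}c_1$. This contradicts $(*)$.
\end{proof}

We turn to the dichotomy. The formula $\phi$ below is chosen as in \cite[Proposition~3.11]{BL}, and the final use of triviality and dp-minimality parallels Chernikov's argument for forking \cite[Theorem~3.6]{Ch}. The Claim is what replaces the theory of full sets.

\begin{proposition}\label{prop:dich}
If $T$ is dp-minimal and has endless indiscernible triviality, then the f.s.\ dichotomy holds in $T$.
\end{proposition}

\begin{proof}
Suppose $\bbar\fs\abar$, while both $\bbar\fs\abar c$ and $\bbar c\fs\abar$ fail. The conjunction of two witnessing formulas is some $\phi(\xbar,\ybar,z)\in\tp(\abar\bbar c/M)$ such that
\begin{equation}\label{eq:nosol}
\text{neither $\phi(\abar,\ybar,c)$ nor $\phi(\abar,\ybar,z)$ has a solution in $M$.}
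\end{equation}
Let $p\supseteq\tp(\abar/M)$ and $q\supseteq\tp(\bbar/M\abar)$ be global types finitely satisfiable in $M$. Let $\II=\seq{\abar_i:i\in\Z}$ be a Morley sequence of $p$ over $M$, and $\JJ=\seq{\bbar_j:j\in\Z}$ a Morley sequence of $q$ over $M\II$. Transitivity gives $\JJ\fs\II$, so $\II$ and $\JJ$ are mutually indiscernible over $M$ by non-splitting. Also $\abar_1\bbar_0\equiv_M\abar\bbar$, as $q$ is $M$-invariant.

\begin{claim*}
Some element $c^*$ satisfies $\phi(\abar_1,\bbar_0,z)\wedge\neg\phi(\abar_1,\bbar_1,z)\wedge\neg\phi(\abar_0,\bbar_0,z)$.
\end{claim*}

\begin{claimproof}
Suppose not. As $\bbar_1\fs\abar_0\abar_1\bbar_0$, the formula remains inconsistent when $\bbar_1$ is replaced by a suitable $\mbar$ from $M$. Put $\chi(\xbar,\ybar,z):=\phi(\xbar,\ybar,z)\wedge\neg\phi(\xbar,\mbar,z)$. By \eqref{eq:nosol} we have $\models\chi(\abar,\bbar,c)$. Since $\abar_1\bbar_0\equiv_M\abar\bbar$, it follows that $\abar_1\bbar_0$ satisfies
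\[
\exists z\,\chi(\xbar,\ybar,z)\ \wedge\ \forall z\,\bigl(\chi(\xbar,\ybar,z)\rightarrow\phi(\abar_0,\ybar,z)\bigr).
\]
By transitivity $\abar_1\bbar_0\fs\abar_0$, so some $\abar'\bbar'$ from $M$ satisfies this too. As $M\preceq\Mon$, there is $c'\in M$ with $\models\chi(\abar',\bbar',c')$, and then $\models\phi(\abar_0,\bbar',c')$. Since $\abar_0\equiv_M\abar$, this contradicts \eqref{eq:nosol}.
\end{claimproof}

By the Claim, $\II$ is not indiscernible over $M\JJ c^*$ and $\JJ$ is not indiscernible over $M\II c^*$. By endless indiscernible triviality, neither is indiscernible over $c^*$. This contradicts dp-minimality.
\end{proof}

\begin{remark}\label{rem:dp}
In \cite{BL}, dp-minimality means that for every element $c$, an $A$-indiscernible sequence $\seq{\abar_i:i\in I}$ splits into finitely many convex $Ac$-indiscernible pieces, at most two of them infinite. To derive this from Definition~\ref{def:ind}, extend the sequence so that $I$ is endless, and let $I_0$ be the set of $i$ such that $\seq{\abar_j:j\le i}$ is indiscernible over $Ac$. For $i\notin I_0$, dp-minimality makes $\seq{\abar_j:j>i}$ indiscernible over $Ac$. So we may take as pieces $I_0$, the least element of $I\setminus I_0$ if there is one, and the rest.

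Conversely, by compactness the two sequences in a counterexample to Definition~\ref{def:ind} may be indexed by $\Q$, with the failures of indiscernibility occurring in $(0,1)$ and $(2,3)$ respectively. Then $\seq{\abar_i\bbar_i:i\in\Q}$ is $A$-indiscernible and has no splitting as above, since one of these two intervals would lie within a single piece.
\end{remark}

\subsection{Decomposing a model}

For a sequence of sets $\seq{A_i:i\in I}$ and $J\subseteq I$, put $A_J=\bigcup_{j\in J}A_j$. The sets $A_{<i}$, $A_{\le i}$, and so on are defined accordingly.

\begin{definition}[Decompositions]\label{def:decomp}
Let $M$ and $N$ be models. A \emph{partial $M$-f.s.\ decomposition of $N$} is a linearly ordered sequence $\seq{A_i:i\in I}$ of subsets of $N$ with $A_i\fs A_{<i}$ for all $i$.
\begin{itemize}
\item It is an \emph{$M$-f.s.\ decomposition of $N$} if $A_I=N$.
\item It is \emph{irreducible} if no $A_i$ contains distinct $a,b$ with $a\fs A_{<i}b$.
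\item Another one, $\seq{D_k:k\in K}$, \emph{extends} it if there are non-empty convex sets $K_i\subseteq K$ such that $A_i\subseteq D_{K_i}$, and $K_i<K_j$ whenever $i<j$.
\end{itemize}
\end{definition}

The last clause spells out `blow-up of a simple extension' from \cite[Definition~2.7]{BL}. Empty pieces can be deleted and put back at will, so we ignore them.

Fix $M$ and $N$, and put $X=N\setminus M$. Call $U\subseteq X$ \emph{upper} if $U\fs X\setminus U$. For any set $A$, let
\[
A^\perp=\{c\in X:c\fs A\}.
\]
This set is disjoint from $A$, and shrinks as $A$ grows. The two steps of the next proof can be found in \cite[Lemma~3.3]{BL} and \cite[Section~4]{La}.

\begin{lemma}\label{lem:upper}
If the f.s.\ dichotomy holds, then $A^\perp$ is upper for every $A$.
\end{lemma}

\begin{proof}
If $B\fs A$ and $c\fs A$, then $Bc\fs A$, because the other alternative $B\fs Ac$ also implies this by transitivity. By induction on finite subsets, $A^\perp\fs A$. Now add any finitely many elements of $X\setminus A^\perp$, one at a time. None of them can join the left side, so by the dichotomy each joins the right side.
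\end{proof}

\begin{proposition}\label{prop:decomp}
If the f.s.\ dichotomy holds, then each partial $M$-f.s.\ decomposition $\seq{A_i:i\in I}$ of $N$ extends to an irreducible $M$-f.s.\ decomposition of $N$.
\end{proposition}

\begin{proof}
The sets $U_i=(A_{\le i})^\perp$ form a chain of upper sets. Extend it to a maximal such chain $\UU$. For $a,b\in X$, write $a\le b$ if every member of $\UU$ containing $a$ contains $b$. This is a total quasi-order. Let $\seq{D_k:k\in K}$ list its classes in increasing order. For each non-empty finite $F\subseteq D_{<k}$, some member of $\UU$ contains $D_{\ge k}$ and misses $F$. Hence $D_{\ge k}\fs D_{<k}$.

Suppose $a,b\in D_k$ and $a\fs D_{<k}b$. The upper set $W=(D_{<k}b)^\perp$ contains $a$ but not $b$, and $D_{>k}\subseteq W\subseteq D_{\ge k}$. Every member of $\UU$ either is contained in $D_{>k}$ or contains $D_{\ge k}$, so $W\in\UU$ by maximality. But no member of $\UU$ separates $a$ from $b$. Thus the sequence is irreducible.

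It remains to add the elements of $N\cap M$. By Fact~\ref{fact:fs}(1), they may be inserted anywhere as singleton pieces. For each $i$, insert those of $A_i\cap M$ at the cut just below $U_i$, taking smaller $i$ first when cuts coincide, and put any others at the end. Let $K_i$ be the convex hull of the indices of the pieces that were inserted for $i$ or that meet $A_i\setminus M$. For $i<j$, the set $U_i$ misses $A_i$ and contains both $A_j\setminus M$ and $U_j$. Hence $K_i<K_j$, as required.
\end{proof}

\section{The main theorem}

We now complete the proof of Theorem~\ref{thm:main}. Lemma~\ref{lem:star} and Propositions~\ref{prop:eit}, \ref{prop:dich}, and~\ref{prop:decomp} give $(3)\Rightarrow(*)\Rightarrow(6)\Rightarrow(4)\Rightarrow(5)$, with irreducibility in (5).

For $(1)\Rightarrow(2)$, suppose $\phi(x,y,z)$ codes in a monadic expansion. Given any $E\subseteq I\times J$, name $\{c_{i,j}:(i,j)\in E\}$ by a new predicate $P$. Then $\exists z\,(P(z)\wedge\phi(a_i,b_j,z))$ holds exactly when $(i,j)\in E$, so a suitable $E$ yields the independence property.

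The two subsections below prove $(5)\Rightarrow(1)$ and $(2)\Rightarrow(3)$. The first makes no use of irreducibility, so both readings of (5) are covered.

\subsection{If decompositions extend, then $T$ is monadically NIP}

As in \cite{Blum2} and \cite[Section~4.1]{BL}, we count types across a decomposition, in the style of Feferman and Vaught. One cut will be enough. Given sets $A,B$ and a partitioned formula $\psi(\xbar;\ybar)$, a \emph{trace of $\psi$} is a set of the form
\[
\psi(\abar;B)=\{\bbar\in B^{\lg(\ybar)}:\ \models\psi(\abar;\bbar)\},\qquad\abar\in A^{\lg(\xbar)}.
\]

\begin{lemma}\label{lem:count}
Let $M,N$ be models with $N=A\cup B$ and $B\fs A$, and let $\kappa>|M|+|T|$ be a strong limit cardinal. In any expansion of $N$ by unary predicates, every formula $\psi(\xbar;\ybar)$ without parameters has fewer than $\kappa$ traces.
\end{lemma}

\begin{proof}
Up to equivalence, $\psi$ is built by Boolean operations and $\exists$ from $L$-formulas and from new predicates applied to variables. We use induction, for all partitions of the variables at once. For an $L$-formula, the trace depends only on $\tp(\abar/M)$ by non-splitting, so there are at most $2^{|M|+|T|}$ traces. A new predicate has at most two, and Boolean operations preserve the bound.

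Let $\psi=\exists w\,\theta(\xbar,w,\ybar)$. A witness lies in $A$ or in $B$. So $\psi(\abar;B)$ is the union of a family of traces of $\theta(\xbar w;\ybar)$ and the projection of one trace of $\theta(\xbar;w\ybar)$. If these two formulas have $\lambda$ and $\mu$ traces, then $\psi$ has at most $2^\lambda\cdot\mu<\kappa$.
\end{proof}

\begin{proposition}\label{prop:nip}
Suppose that, for all models $M$ and $N$, each partial $M$-f.s.\ decomposition of $N$ extends to an $M$-f.s.\ decomposition of $N$. Then every monadic expansion $T^+$ of $T$ is NIP.
\end{proposition}

\begin{proof}
Suppose $T^+$ has the independence property. By Shelah's one-variable theorem (see \cite[Section~2.1]{Guide}), there are a formula $\phi(x;\ybar)$, with $x$ a single variable, and an infinite sequence of tuples every subset of which is cut out by $\phi(c;\ybar)$ for some $c$. Extraction preserves this property. Put $\kappa=\beth_\omega(|T^+|)$, add Skolem functions, and extract an indiscernible sequence $\II_0+\II_1+\II_2$, where $\II_0=\seq{\abar_i:i<\kappa}$, $\II_1=\seq{\bbar_i:i<\kappa}$, and $\II_2$ has order type $\omega^*$. For each $i<\kappa$, choose $c_i$ such that
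\[
\models\phi(c_i;\abar_j)\iff i=j\iff{}\models\phi(c_i;\bbar_j).
\]

As in \cite[Part~I, Lemma~4.1]{Hanf}, let $M$ be the $L$-reduct of the Skolem hull of $\II_2$, so $|M|\le|T^+|$. Then $\II_1\fs\II_0$. Indeed, a formula over $M\II_0$ involves only finitely many terms of $\II_2$, and by indiscernibility a solution from $\II_1$ can be moved to the infinite part of $\II_2$ that precedes them.

Let $N^+\models T^+$ contain $M$, $\II_0$, $\II_1$, and all the $c_i$, and let $N$ be its $L$-reduct. Extend $\seq{\bigcup\II_0,\bigcup\II_1}$ to an $M$-f.s.\ decomposition of $N$, and cut it between the convex sets $K_0$ and $K_1$ of Definition~\ref{def:decomp}. By Fact~\ref{fact:fs}(1) and (2), this gives $N=A\cup B$ with $\bigcup\II_0\subseteq A$, $\bigcup\II_1\subseteq B$, and $B\fs A$.

The $c_i$ lying in $A$ give distinct traces of $\phi$, so there are fewer than $\kappa$ of them by Lemma~\ref{lem:count}. For the $c_i$ lying in $B$, the corresponding $\abar_i$ give distinct traces of $\phi^{\mathrm{opp}}(\ybar;x):=\phi(x;\ybar)$, so there are fewer than $\kappa$ of these too. But there are $\kappa$ in all.
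\end{proof}

\subsection{Reducing coding to singletons}

Like \cite[Section~4.2]{BL}, we start from a coding formula of minimal length. We shorten it by either quantifying out one coordinate or fixing all the others; compare the induction in \cite{Sim}. This avoids the analysis of witnesses in \cite{BL}. That analysis also bounds the number of new predicates by three, which Theorem~\ref{thm:main} does not require.

\begin{proposition}\label{prop:single}
If $T$ admits coding on tuples, then some monadic expansion of $T$ admits coding.
\end{proposition}

\begin{proof}
Among all formulas $\phi(\xbar,\ybar,z)$ that code in some monadic expansion of $T$, choose one with $\lg(\xbar)+\lg(\ybar)$ least, and take witnesses as in Lemma~\ref{lem:hom}. By symmetry, it suffices to rule out $\lg(\xbar)>1$. In that case write $\xbar=\xbar'w$ and $\abar_i=\ubar_iv_i$, where $w$ and $v_i$ are the last coordinates. Add predicates for $V=\{v_i:i\in\Q\}$ and $C=\{c_{k,\ell}:k,\ell\in\Q\}$, and let $\psi(\xbar,\ybar,z)$ say that $z$ is the unique element of $C$ satisfying $\phi(\xbar,\ybar,z)$. Thus $\psi(\ubar_iv_i,\bbar_j,c_{i,j})$ holds for all $i,j$.

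Consider any true instance $\psi(\ubar_iv_m,\bbar_j,c_{k,\ell})$. Then $\ell=j$ and $k\in\{i,m\}$. For otherwise, some $(\sigma,\tau)$ with $\sigma$ fixing $i,m$ and $\tau$ fixing $j$ would move $(k,\ell)$, giving a second solution in $C$.

If $k=i$ in every true instance, then $\exists w\,(V(w)\wedge\psi(\xbar'w,\ybar,z))$ codes, as witnessed by the $\ubar_i$, $\bbar_j$, and $c_{k,\ell}$.

If not, then $\psi(\ubar_iv_m,\bbar_j,c_{m,j})$ holds for some $j$ and some $m\neq i$. The maps of Lemma~\ref{lem:hom} preserve $\phi$ and permute $C$, so with $i$ fixed, this holds for all $j$ and all $m$ on the same side of $i$. Then $\phi(\ubar_iw,\ybar,z)$, with $\ubar_i$ as additional parameters, codes, as witnessed by these $v_m$, $\bbar_j$, and $c_{m,j}$.

In both cases we have contradicted minimality.
\end{proof}

This proves $(2)\Rightarrow(3)$, and with it Theorem~\ref{thm:main}.

\end{document}
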